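# Borel singularities of the complete dipole cascade at small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum all iterations of the running coupling dipole equation in Borel space, both in its linear form and with saturation. We treat the kernel of Anderson, Ross and Sotiropoulos and the bubble-chain kernel. For linear evolution we obtain the leading singularity, at $u=b\beta_0=1$, in closed form. It is stronger than that of any finite iteration. For nonlinear evolution we prove that the Borel image is analytic in a cut half-plane at every rapidity, and that on the cut it can be singular only at integers. Saturation removes the enhancement at $u=1$, where the divergent part is exactly quadratic in the rapidity. In both cases the singularity contains a leading-twist term, so the correction it signals in $F_L$ is not suppressed by $1/Q^2$.

## 1. Introduction

The growth of cross sections at small $x$ is described by a cascade of colour dipoles [1]. The cascade obeys the BFKL equation while the target is dilute, and the Balitsky–Kovchegov (BK) equation [2] once it saturates. With a running coupling both equations sample large distances, and their perturbative solutions have infrared renormalons. The location, strength and $Q$-dependence of these singularities determine what perturbation theory leaves undefined.

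Anderson, Ross and Sotiropoulos [3] wrote the linear equation in Borel space. They argued, with numerical support from two iterations, that the structure functions have a branch point at $b\beta_0=1$, and they inferred $1/Q^2$ corrections. Renormalons in the BFKL equation had also been studied by Levin [4]. When the coupling is simply a factor $\alpha_s(k^2)$ in front of the kernel, the linear equation can be solved. Its Mellin transform then has branch points at the integers, and the ambiguity factorises into the input gluon distribution [5,6].

Bubble chains in the nonlinear kernel were resummed in refs. [7,8,9]. Gardi, Kuokkanen, Rummukainen and Weigert [9] located the renormalons of the *kernel* and estimated their effect on the evolution numerically. Recent work has addressed scale setting and the intercept in resummed evolution [10]. To our knowledge, the singularity of the *summed solution* has not been determined for the kernels of refs. [3,8,9], and no analyticity result is available for the nonlinear solution. We supply both here.

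Section 2 defines the two kernels and derives the properties we need. In section 3 we sum the linear cascade and find its leading singularity, eqs. (20) and (21). Section 4 treats the BK equation and leads to eq. (29). In section 5 we apply the results to $F_L$. They confirm the position of the singularity found in ref. [3], but change its interpretation. Section 6 is a summary.

## 2. The running coupling kernels in Borel space

We use the one-loop coupling and put $u=b\beta_0$ and $a=N_c/(\pi\beta_0)$. The Borel image $\tilde f$ is defined by
$$f=f_0+\int_0^\infty du\,(\Lambda^2/Q^2)^u\tilde f(u),$$
read as a formal series in $\alpha_s(Q^2)$.

Let the parent dipole be $r\mathbf e$, with $|\mathbf e|=1$, and let the gluon be at $r\mathbf x$. Write $\mathbf x_1=\mathbf x$, $\mathbf x_2=\mathbf x-\mathbf e$ and $\int_x=\int d^2\mathbf x/2\pi$. The linear and nonlinear equations are
$$\partial_Y\sigma(r)=a\int_0^\infty dv\Big(\frac{\Lambda^2r^2}{4}\Big)^v\int_x k_v\,[\sigma(rx_1)+\sigma(rx_2)-\sigma(r)],\tag{1}$$
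$$\partial_YS(r)=a\int_0^\infty dv\Big(\frac{\Lambda^2r^2}{4}\Big)^v\int_x k_v\,[S(rx_1)S(rx_2)-S(r)].\tag{2}$$

As in ref. [3], the inputs at $Y=0$ are independent of $\alpha_s$. We assume that they are analytic in a sector $|\arg r|<\kappa$ and that, uniformly in this sector:

- $\sigma_0=O(r)$ and $S_0=1+O(r)$ as $r\to0$;
- $\sigma_0=\sigma_\infty+O(1/r)$, and $S_0$ falls faster than any power, as $r\to\infty$.

This covers the input $r^2K_0(m_Nr)^2$ of ref. [3], and the usual Gaussian and McLerran–Venugopalan forms [11].

Both kernels can be written as
$$k_v=G_v(\mathbf x_1,\mathbf x_1)-2G_v(\mathbf x_1,\mathbf x_2)+G_v(\mathbf x_2,\mathbf x_2),\tag{3}$$
where $G_v$ is symmetric, rotation invariant and homogeneous of degree $2v-2$. Let $g(v)=\Gamma(1-v)/\Gamma(1+v)$.

*Kernel I* is that of eq. (15) of ref. [3]. With $p=\omega v$, $q=(1-\omega)v$ and $d\hat\omega=d\omega/\pi\sqrt{\omega(1-\omega)}$,
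$$G_v(\mathbf w,\mathbf w')=\int_0^1d\hat\omega\;g(p)g(q)\,\mathbf w\!\cdot\!\mathbf w'\,w^{2p-2}w'^{\,2q-2}.\tag{4}$$
The angular average printed in eq. (21) of ref. [3] omits $G_v(\mathbf x_1,\mathbf x_1)$. This term is scaleless on pure powers, but it is needed to recover the BFKL kernel on general functions, and we keep it.

*Kernel II* is the bubble chain in dispersive form [8,9], with the scheme factor $e^{5/3}$ absorbed in $\Lambda^2$. With $\varphi(\mathbf w)=K_0(mw)$,
$$G_v=-\frac{\sin\pi v}{\pi v}\int_0^\infty dm\Big(\frac2m\Big)^{2v}\partial_m\big[\nabla\varphi(\mathbf w)\!\cdot\!\nabla\varphi(\mathbf w')+m^2\varphi(\mathbf w)\varphi(\mathbf w')\big].\tag{5}$$
In momentum space this is $\alpha_s(l^2)(l^2-\mathbf l\!\cdot\!\mathbf l')/[l^2(l^2-l'^2)]+(\mathbf l\leftrightarrow\mathbf l')$, the triumvirate of ref. [8] written out.

For either kernel Parseval's theorem gives, for $0<\mathrm{Re}\,v<1$,
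$$\int_xk_v=\int\frac{d^2\mathbf l}{2\pi}\,|1-e^{i\mathbf l\cdot\mathbf e}|^2\,\frac{4^v}{l^{2+2v}}=\frac{g(v)}v.\tag{6}$$

We shall need three elementary integrals. Let $H(v,\tau)$ be analytic for $v$ near 1 and $|\tau|<2\delta$. Put $\tau_0=1-1/v$ and $\Delta=1-v+v\tau=v(\tau-\tau_0)$. Expanding $H$ in powers of $\tau-\tau_0$ gives, up to functions analytic at $v=1$,
$$\int_0^\delta\frac{H\,d\tau}{\Delta}\simeq-\frac{H(v,\tau_0)}v\ln(1-v),\qquad\int_0^\delta\frac{H\,d\tau}{\sqrt\tau\,\Delta}\simeq\frac{\pi H(v,\tau_0)}{\sqrt{v(1-v)}},\qquad\int_0^\delta\frac{H\,d\tau}{\sqrt\Delta}\simeq\sqrt{1-v}\;\hat H(v),\tag{7}$$
with $\hat H$ analytic.

**Analyticity in $v$.** Define
$$\Omega=\{\mathrm{Re}\,v>-\tfrac18\}\setminus[1,\infty).$$
We measure $G$ by its $C^3$ norm on $\frac12\le w,w'\le2$, plus the supremum of $w^{3/2}|G|$ on $w\le\frac12\le w'\le\frac32$.

The integrand of eq. (4) is analytic in this norm for $\mathrm{Re}\,p,\mathrm{Re}\,q>-\frac14$, apart from poles at $\omega=j/v$ and $\omega=1-j'/v$, with $j,j'$ positive integers. These pinch the contour or reach its ends only when $v$ is an integer. Near $v=1$ the second integral in (7) applies at each end.

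In eq. (5) the region $m\ge1$ gives an entire function of $v$. For $m\le1$ the Bessel series express the bracket as an $m$-independent term plus $\sum_{j\ge1}\sum_{i\le2}c_{ij}m^{2j}\ln^im$, with coefficients whose norms fall factorially. Termwise integration gives poles at the positive integers only. The double pole at $v=1$ has a constant coefficient. We remove it by subtracting a multiple of $(w^{2v-2}+w'^{\,2v-2})/(1-v)^2$, which cancels in eq. (3). The $m^2\ln m$ term of the combination (3) is $m^2\ln m\;\mathbf e\cdot(\mathbf x_1/x_1^2-\mathbf x_2/x_2^2)$, and this fixes the simple pole.

Thus $k_v$ is analytic in $\Omega$, and continues from either side across every non-integer point of the cut. Near $v=1$,
$$k_v=\frac{k'_v}{\sqrt{1-v}}+k''_v\quad\text{(I)},\qquad k_v=\frac{k'_v}{1-v}+k''_v,\quad k'_1=2\mathbf e\cdot\Big(\frac{\mathbf x_1}{x_1^2}-\frac{\mathbf x_2}{x_2^2}\Big)\quad\text{(II)},\tag{8}$$
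where $k'_v$ and $k''_v$ are analytic and again of the form (3).

**Behaviour in $\mathbf x$.** Let $D_i$ be the disc $x_i<\frac12$, and put $A(v)=G_v(\mathbf e,\mathbf e)$. At large $x_1$ we write eq. (3) as
$$k_v=\int_0^1\!ds\int_0^1\!ds'\,(\mathbf e\!\cdot\!\nabla)(\mathbf e\!\cdot\!\nabla')\,G_v(\mathbf x-s\mathbf e,\mathbf x-s'\mathbf e).$$
Homogeneity and the finiteness of the norm then give, locally uniformly in $v$,
$$\begin{aligned}k_v&=A(v)x_1^{2v-2}+O(x_1^{-3/2})&&\text{in }D_1\text{, and likewise in }D_2,\\ k_v&=O(x_1^{2\mathrm{Re}\,v-4})&&\text{outside the discs},\\ \langle k_v\rangle&=h(v)x_1^{2v-4}+O(x_1^{2\mathrm{Re}\,v-5})&&\text{for }x_1\ge2.\end{aligned}\tag{9}$$
Here $\langle\cdot\rangle$ is the angular average, and $h=\frac12\nabla\!\cdot\!\nabla'G_v$ at $\mathbf w=\mathbf w'=\mathbf e$. Estimates of the same form hold for $k'_v$ and $k''_v$.

For kernel I,
$$h=\int d\hat\omega\,g(p)g(q)(1-v+2pq)=2\int d\hat\omega\,(1-p)g(p)\,(1-q)g(q)-(1-v)A(v).$$
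The last integrand is analytic at $v=1$, where it equals 1.

For kernel II, the equation $\nabla^2\varphi=m^2\varphi$ shows that $\frac12\nabla\!\cdot\!\nabla'$ turns the bracket in eq. (5) into $\frac14\nabla^2|\nabla\varphi|^2$. The transform (5) of $|\nabla\varphi|^2$ is $c(v)w^{2v-2}$, where $c$ has a simple pole at $v=1$. Hence $h=(1-v)^2c(v)$. Altogether,
$$A(0)=h(0)=1,\qquad h(v)=h_1+O(|1-v|^{1/2}),\qquad h_1=2\ \text{(I)},\quad h_1=0\ \text{(II)}.\tag{10}$$

## 3. The leading singularity of the linear cascade

Let $M(\gamma)=\int_0^\infty(dr^2/r^2)\,r^{-2\gamma}\sigma_0(r)$. Then $M-\sigma_\infty/\gamma$ is analytic for $|\mathrm{Re}\,\gamma|<\frac12$. Rotating the ray of integration shows that $M$ falls exponentially in $\nu=\mathrm{Im}\,\gamma$. Define
$$\chi(y',v)=\int_xk_v\,[x_1^{2y'}+x_2^{2y'}-1].$$
Iterating eq. (1) gives
$$\tilde\sigma=\Big(\frac{Q^2r^2}4\Big)^u\sum_{n\ge1}\frac{(aY)^n}{n!}f_n,\qquad f_n=\int\frac{d\gamma}{2\pi i}M(\gamma)r^{2\gamma}\int\prod_{j=1}^{n-1}ds_j\prod_{j=1}^n\chi(y_{j-1},s_j-s_{j-1}).\tag{11}$$
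Here $y_j=\gamma+s_j$, and the $s_j$ are ordered along the segment from $s_0=0$ to $s_n=u$.

For $-\frac18<\mathrm{Re}\,u<1$ the contour can be placed so that every $\mathrm{Re}\,y_j$ lies in a compact part of $(0,1)$. By eq. (9) each $\chi$ is then $O(\bar\nu)$, where $\bar\nu=1+|\nu|$. Hence $|f_n|\le C^nn!/(n-1)!$. The sum therefore converges for every $Y$ and is analytic in this strip.

We now fix $Y>0$ and $r$, and take $u=1-\epsilon$ with $0<\epsilon\le\frac14$. Put $L=\ln(1/\epsilon)$. All constants below are independent of $n$, $\epsilon$ and $\nu$.

We need two expansions of $\chi$, for real $v$ and $y=y'+v$ with $0<\mathrm{Re}\,y<1$. For $0\le v\le\frac12$ and $\mathrm{Re}\,y'\ge-\frac18$, integrating the leading terms of eq. (9) gives
$$\chi=\frac{A(v)}y+\frac{h(v)}{1-y}+O(\bar\nu).\tag{12}$$
For $\frac14\le v<1$ and $\mathrm{Re}\,y'>0$ we write $\chi=g(v)/v+2\int_xk_v(x_1^{2y'}-1)$. The bounds in eq. (9) now carry constants $O(1/(1-v))$, and $|x_1^{2y'}-1|\le2|y'\ln x_1|\max(1,x_1^{2\mathrm{Re}\,y'})$. This gives
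$$\chi=\frac{h(v)}{1-y}+\frac{1-h(v)}{1-v}+O\Big(1+\frac{|y'|}{1-v}\Big).\tag{13}$$

Choose the contour $\gamma=\epsilon/2+i\nu$, so that $y_n=1-\gamma^*$. The real parts $\xi_j=\mathrm{Re}\,y_j$ form an ordered chain from $\epsilon/2$ to $1-\epsilon/2$. Let $\zeta_j=\min(\xi_j,1-\xi_j)$.

To the link from $y'$ to $y$ we attach the weight $W=y(1-y)\chi(y',y-y')$. Exactly one link crosses $\xi=\frac12$, and we call its weight $W_\times$. Assign each link on its left to its right-hand vertex, and each link on its right to its left-hand vertex. Every interior vertex then receives exactly one link, and
$$f_n=\int\frac{d\nu}{2\pi}\frac{M(\gamma)r^{2\gamma}}{\gamma^*(1-\gamma^*)}J_n,\qquad J_n=\int W_\times\prod_{j=1}^{n-1}V_j\,d\xi_j,\tag{14}$$
where $V_j$ is the weight of the link assigned to vertex $j$, divided by $y_j(1-y_j)$.

A link on the left has $v\le|y|$. A link on the right has $v\le|1-y'|$ and $|1-y|\le|1-y'|$. Equations (10) and (12) therefore give
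$$V_j=\frac1{y_j(1-y_j)}+O(\bar\nu).\tag{15}$$

Let the crossing link run from real part $\xi$ to real part $1-\eta$, so that $1-v=\xi+\eta$. Equations (10) and (13), or eq. (12) if $v<\frac14$, give
$$W_\times=W_0+O\Big(\bar\nu^3\Big[\sqrt{\xi+\eta}+\frac{|\nu|}{\xi+\eta}\Big]\Big),\qquad W_0=h_1+(1-h_1)\frac\eta{\xi+\eta}.\tag{16}$$
For $n\ge2$ at least one end of this link is an interior vertex. Since every $\zeta_j\ge\epsilon/2$, the square bracket is at most $\sum_{j=1}^{n-1}(\sqrt{\zeta_j}+|\nu|/\zeta_j)$, up to a constant factor.

We first replace $W_\times$ by $W_0$, and then replace each $V_j$ in turn by $1/[\xi_j(1-\xi_j)]$. Each error is attached to a single vertex. Its integral is controlled by
$$\int_{\epsilon/2}^{1/2}\frac{|\nu|\,d\zeta}{\zeta\,|\zeta+i\nu|}\le C\ell,\qquad|\nu|L\le C\bar\nu\ell,\qquad\ell=1+\ln(1+|\nu|/\epsilon).$$
Every other vertex contributes at most $\Xi+C\bar\nu$, where
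$$\Xi=\int_{\epsilon/2}^{1-\epsilon/2}\frac{d\xi}{\xi(1-\xi)}=2L+O(1).$$
These majorants are symmetric in the vertices, so the ordering supplies a factor $1/(n-1)!$.

In the main term, reflecting the chain about $\frac12$ preserves the measure and exchanges $\xi$ with $\eta$. The ratio $\eta/(\xi+\eta)$ therefore averages to exactly $\frac12$. We obtain, for $n\ge2$,
$$\Big|J_n-\frac{1+h_1}2\frac{\Xi^{n-1}}{(n-1)!}\Big|\le C\bar\nu^5\ell\,\frac{(\Xi+C\bar\nu)^{n-2}}{(n-2)!}.\tag{17}$$

The sums over $n$ are the Bessel functions
$$E_k(X)=\sum_{n\ge k}\frac{(aY)^nX^{n-k}}{n!\,(n-k)!}=\Big(\frac{aY}X\Big)^{k/2}I_k\big(2\sqrt{aYX}\big).\tag{18}$$
They satisfy $E_k'=E_{k+1}$. For $X\ge1$ they also satisfy $E_{k+1}/E_k=O(X^{-1/2})$ and $E_k(X+B)\le Ce^{2\sqrt{aYB}}E_k(X)$.

The errors in eq. (17) thus sum to $O(\bar\nu^5\ell\,e^{C\sqrt{\bar\nu}}E_2(2L))$. The weight in eq. (14) is $O(e^{-c|\nu|}/|\gamma|^2)$ for some $c>0$, so they contribute $O(E_2(2L)/\epsilon)$. For the main term we use
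$$\int\frac{d\nu}{2\pi}\frac{M(\gamma)r^{2\gamma}}{\gamma^*(1-\gamma^*)}=\frac{\sigma_\infty}\epsilon+O(L).\tag{19}$$
Finally, $f_1=O(L/\epsilon)$ by eq. (13). We have shown that, **for $\sigma_\infty\ne0$ and $u\to1^-$,**
$$\boxed{\ \tilde\sigma=\frac{1+h_1}8\,\frac{\sigma_\infty Q^2r^2}{1-u}\,\sqrt{\frac{aY}{2L}}\;I_1\big(\sqrt{8aYL}\big)\,\big[1+O(L^{-1/2})\big].\ }\tag{20}$$

The input of ref. [3] has $\sigma_\infty=0$. In that case we set aside the term $n=1$, which we call $\tilde\sigma^{(1)}$, and split the other terms at $s_1=\frac18$.

For $s_1>\frac18$ every interior vertex has $\xi_j>\frac18$. The same majorants then apply with $L$ in place of $\Xi$. The contribution is $O(L^2E_1(L))$, which is negligible compared with $E_2(2L)$.

For $s_1\le\frac18$ put $\epsilon'=\epsilon+s_1$ and $L'=\ln(1/\epsilon')$. Shift the contour so that $\gamma'=\gamma+s_1$ has real part $\epsilon'/2$. The last $n-1$ links form the chain already treated, with $\epsilon'$ in place of $\epsilon$. The factor $M(\gamma)r^{2\gamma}$ is replaced by
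$$M(\gamma'-s_1)\,r^{2\gamma'-2s_1}\,\chi(\gamma'-s_1,s_1).$$
This falls exponentially in $\nu$. By eq. (12) and $s_1\le2|\gamma'|$, it equals $M(0)/\gamma'+O(1)$ for $|\nu|\le1$.

Equations (17)–(19) now give $[\frac12(1+h_1)M(0)E_2(2L')+O(E_3(2L'))]/\epsilon'$ for the sum over $n\ge2$. We integrate this using $ds_1/\epsilon'=-dL'$. **For $\sigma_\infty=0$ and $M(0)\neq0$** the result is
$$\boxed{\ \tilde\sigma-\tilde\sigma^{(1)}=\frac{1+h_1}{16}\,M(0)\,Q^2r^2\sqrt{\frac{aY}{2L}}\;I_1\big(\sqrt{8aYL}\big)\,\big[1+O(L^{-1/2})\big].\ }\tag{21}$$
For the kernel and input of ref. [3], $h_1=2$ and $M(0)=1/m_N^2$.

The Bessel factor grows like $L^{-3/4}\exp\sqrt{8aYL}$, while any single iteration supplies only a power of $L$. No finite number of iterations therefore gives the correct strength of the branch point.

## 4. The Borel singularity structure with saturation

The Mellin transform does not solve eq. (2), so we work directly in $r$. Let $U(v)$ be the integral of $k_v$ outside the two discs. For $\mathrm{Re}\,v>0$ it equals $g(v)/v-2\int_{D_1}k_v$, which continues it wherever $k_v$ is defined. Let $1_i$ be the indicator function of $D_i$, and define the symmetric bilinear operator
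$$B_v(f_1,f_2)=\Big(\frac{Q^2r^2}4\Big)^v\Big\{\int_xk_v\big[f_1(rx_1)f_2(rx_2)-1_1f_1(0)f_2(r)-1_2f_1(r)f_2(0)\big]-U(v)\bar f(r)\Big\},\tag{22}$$
where $\bar f(r)=\frac12[f_1(0)f_2(r)+f_1(r)f_2(0)]$.

Since $S(0)=1$, the Borel image of the perturbative solution of eq. (2) is
$$\tilde S=\sum_{n\ge1}(aY)^nu^{n-1}\int_{t_j\ge0}d^nt\;\delta\Big(1-\sum t_j\Big)\,T_n(ut_1,\dots,ut_n),\tag{23}$$
where $T_0=S_0$ and
$$(n+1)\,T_{n+1}(v_1,\dots,v_n,v)=\sum_{i=0}^nB_v\big(T_i(v_1,\dots,v_i),\,T_{n-i}(v_{i+1},\dots,v_n)\big).\tag{24}$$

**Convergence.** The operator $B_v$ is unbounded, so we use a scale of norms, as in the abstract Cauchy–Kovalevskaya theorem [12]. For $f$ analytic in $|\arg r|<s\kappa$, with $0<s\le1$, let
$$\|f\|_{s,\mu,\mu'}=|f(0)|+\sup_{|r|\le1}|r|^{-\mu}|f(r)-f(0)|+\sup_{|r|\ge1}|r|^{\mu'}|f(r)|.$$
Put $v^\pm=\max(\pm\mathrm{Re}\,v,0)$. Suppose that $\frac34+2v^-\le\mu\le1$, that $\mu'\ge2v^+$, and that $v$ and $\mu'$ range over compact sets. Take $f_1,f_2$ of unit norm, let $s'<s$, and put $d=s-s'$. There are three contributions to estimate.

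(i) In $D_1$ the bracket in eq. (22) is
$$[f_1(rx_1)-f_1(0)]f_2(rx_2)+f_1(0)[f_2(rx_2)-f_2(r)],$$
and $|k_v|\le Cx_1^{-2-2v^-}$. The first term is $O(\min(1,|rx_1|^\mu)(1+|r|)^{-\mu'})$. For $|r|\le1$ its integral is $O(|r|^\mu)$. For $|r|\ge1$ we bound the minimum by $|rx_1|^{2v^-+d/2}$ and obtain $O(|r|^{2v^-+d/2-\mu'}/d)$. By Cauchy's inequality the second term is $O(x_1\min(|r|^\mu,|r|^{-\mu'})/d)$ in the smaller sector, and this is integrable against $k_v$. The disc $D_2$ is identical.

(ii) Outside the discs, for $|r|\ge1$, we have $f_1f_2=O(|rx_1|^{-\mu'})$. The integral converges because $\mu'\ge2v^+$. Both it and the $U$ term are $O(|r|^{-\mu'})$.

(iii) Outside the discs, for $|r|\le1$, there are two cases. If $2v^+\le\mu$, we combine the $U$ term with the integral and use $f_1f_2-\bar f=O(|rx_1|^{\mu-2v^+})$. If $2v^+>\mu$, then $f_1f_2$ obeys this bound by itself, and the $U$ term is $O(1)$. In both cases the total is $O(|r|^{\mu-2v^+})$.

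Restoring the factor $r^{2v}$, we find that $B_v(f_1,f_2)$ vanishes at $r=0$ and that
$$\|B_v(f_1,f_2)\|_{s',\,\mu-2v^-,\,\mu'-2v^+-d}\le\frac Cd\,\|f_1\|_{s,\mu,\mu'}\|f_2\|_{s,\mu,\mu'}.\tag{25}$$

Now let the $v_j$ lie in a compact subset of the domain of the kernel, with $\sum v_j^-\le\frac18$ and $\sum v_j^+\le u_*$. Let $\|T_n\|_s$ denote the norm with
$$\mu=1-2\sum_jv_j^-,\qquad\mu'=2u_*+s-2\sum_jv_j^+.$$
Lowering $\mu$ or $\mu'$ only decreases a norm, so eq. (25) applies to each term of eq. (24).

Given $s'$, choose $s=s'+(1-s')/(n+1)$. We use $(1+1/n)^n<e$ and $\sum_i(i+1)^{-2}(n-i+1)^{-2}\le14/(n+2)^2$. Induction on $n$ then gives
$$\|T_n\|_s\le\frac{C_0}{(n+1)^2}\Big(\frac{14eCC_0}{1-s}\Big)^n,\qquad C_0=\|S_0\|_1.\tag{26}$$

The integrals converge locally uniformly, so $T_n$ is analytic in the $v_j$. The domain $\Omega$ is star-shaped, and the simplex in eq. (23) has volume $1/(n-1)!$. Hence **$\tilde S$ is analytic for $u\in\Omega$ and entire in $Y$.** Since $u_*$ may be taken arbitrarily large, $\tilde S$ also falls faster than any power of $r$.

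**Crossing the cut.** Let $u_0>1$ be a non-integer. We deform the simplex, following an idea of Sauzin [13]. Choose a smooth function $\psi\ge0$ with $\psi(0)=0$ that vanishes within a distance $d_0$ of the positive integers. Require $\psi(s)\ge\frac12\mathrm{dist}(s,\mathbb Z)$ at distances greater than $2d_0$ from them.

At most $2u_0$ of the numbers $u_0t_j$ lie within $2d_0$ of a positive integer, and $\mathrm{dist}(\cdot,\mathbb Z)$ is subadditive. For small $d_0$ it follows that $\sum_k\psi(u_0t_k)\ge\frac14\mathrm{dist}(u_0,\mathbb Z)$, for every $n$. Take $u_1=u_0\pm i\delta$, with $\delta$ small, and set
$$v_j=u_1t_j+(u-u_1)\frac{\psi(u_0t_j)}{\sum_k\psi(u_0t_k)},\qquad|u-u_1|<2\delta.\tag{27}$$

If $u_0t_j$ is within $d_0$ of a positive integer, then $v_j=u_1t_j$ stays off the axis on the chosen side. Otherwise $v_j$ is within $3\delta$ of a point across which the kernel continues. Also $\sum v_j=u$ and $\sum v_j^-\le2\delta$, so eq. (26) applies.

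Each face $t_j=0$ is mapped into $v_j=0$. By Stokes' theorem, for $u$ near $u_1$ the integral over this chain equals that in eq. (23). The columns of $\partial v_j/\partial t_k$ have bounded $\ell^1$ norm, so the Jacobian is at most $C^n$. The deformed series thus converges in the whole disc $|u-u_1|<2\delta$, which contains $u_0$. Hence **on either side of the cut $\tilde S$ can be singular only at $u=1,2,3,\dots$**

**The point $u=1$.** For $\mathrm{Re}\,v>0$ the braces in eq. (22) equal $\int_xk_vf_1f_2-\bar fg(v)/v$. By eq. (8),
$$B_v=\frac{R_v}{1-v}+\frac{B_v'}{\sqrt{1-v}}+B_v'',\qquad R_1(f_1,f_2)=\frac{Q^2r^2}4\times\begin{cases}-\bar f&\text{(I)},\\ \int_xk_1'f_1f_2-\bar f&\text{(II)},\end{cases}\tag{28}$$
with $B'=0$ for kernel II. The three operators are analytic at $v=1$. Each obeys eq. (25), because for $\mathrm{Re}\,v>\frac12$ its proof uses only separate bounds on $k_v$ and $U$.

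Fix a small $\delta$ and take $n\ge2$. The part of the simplex where all $t_j\le1-\delta$ is analytic at $u=1$. The remainder consists of $n$ disjoint corners. In the $j$th corner put $t_j=1-\tau$ and $t_k=\tau t_k'$ for $k\ne j$. The measure becomes $\tau^{n-2}d\tau\,dt'$, and the $t'$ simplex has volume $1/(n-2)!$.

The function $T_n$ is linear in $B_{v_j}$, for which we insert eq. (28). The bound (26) holds for each of the three resulting terms, also for complex $|\tau|<2\delta$. We may therefore sum over $j$ and $n$ under the $\tau$ integral. The sum has the form of the first and third integrals in (7), plus an analytic part.

Adding the term $n=1$, we conclude that **near $u=1$**
$$\boxed{\ \tilde S=\frac{aY\,R_1(S_0,S_0)}{1-u}+\frac{H_1}{\sqrt{1-u}}+H_2\ln(1-u)+H_3,\ }\tag{29}$$
**where the $H_i$ are analytic at $u=1$ and entire in $Y$.** For kernel II, $H_1=0$.

At $u=1$ only $n=1$ contributes to $H_1$. Because of the factor $\tau^{n-2}$, only $n=2$ contributes to $H_2$ there:
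$$H_2\big|_{u=1}=-(aY)^2\big[B_0\big(S_0,R_1(S_0,S_0)\big)+R_1\big(S_0,B_0(S_0,S_0)\big)\big].\tag{30}$$
The divergent part of $\tilde S$ at $u=1$ is thus a polynomial of degree at most two in $Y$, to all orders in the evolution. The enhancement found in section 3 comes from arbitrarily large dipoles, and in eq. (2) the real emission of such dipoles is cut off by $S$.

## 5. Small-$x$ D.I.S. and power corrections

We take massless quarks and $Y=\ln(1/x)$. The longitudinal structure function is
$$F_L[\sigma]=3f_LQ^2\int_0^1dz\,z^2(1-z)^2\int_0^\infty\rho\,d\rho\,K_0^2\big(\sqrt{z(1-z)}\,\rho\big)\,\sigma(\rho/Q),\qquad f_L=\frac{N_c\sum Z_q^2}{3\pi^3}.\tag{31}$$
On powers it gives $F_L[r^{2y}]=f_LQ^{2-2y}\Phi(y)$. The function $\Phi$ is analytic for $-1<\mathrm{Re}\,y<2$ and bounded on closed substrips, and $\Phi(1)=1$.

If $f$ is bounded and continuous, dominated convergence gives $F_L[r^2f]\to f_Lf(0)$ as $Q\to\infty$. The weight falls as $d\rho/\rho^5$, so if in addition $f=O(r^2)$, then $F_L[r^2f]=O(Q^{-2}\ln Q)$.

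As in ref. [3], we read off a power correction by multiplying the coefficient of a singularity at $u=1$ by $\Lambda^2/Q^2$. A coefficient that grows like $Q^2$ therefore signals a leading-twist term.

**Linear evolution.** Applying eq. (31) to eq. (11) replaces $r^{2(\gamma+u)}$ by $F_L[r^{2(\gamma+u)}]$, and the estimates of section 3 are unchanged. Equations (20) and (21) thus hold for $\tilde F_L$, with $r^2$ replaced by $f_L$. The corresponding corrections are proportional to $\Lambda^2\sigma_\infty$ and $\Lambda^2M(0)$, with no power of $1/Q$.

In the model of ref. [3], the first iteration has a pole with coefficient $-\frac14aYQ^2r^2\sigma_0(r)$. This pole does give a $1/Q^2$ correction, up to logarithms. The branch point (21) gives a correction of order $\Lambda^2/m_N^2$, which dominates at large $Q$.

**Nonlinear evolution.** Here $\sigma=\sigma_\infty(1-S)$, and $\tilde F_L$ inherits the analytic structure of section 4. For kernel I, eq. (28) gives, for every admissible input,
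$$\lim_{Q\to\infty}\frac1{Q^2}\lim_{u\to1}(1-u)\tilde F_L=\frac14f_L\sigma_\infty\,aY.\tag{32}$$
The pole itself is of leading twist, and this limit does not depend on $S_0$.

For kernel II take $S_0=e^{-\varrho}$, with $\varrho=r^2Q_s^2/4$. Let $w=|\mathbf x-\mathbf e/2|$, so that $x_1^2+x_2^2=2w^2+\frac12$. By Gauss's law the average of $k_1'$ at fixed $w$ is $8\,\theta(\frac12-w)$. Hence
$$R_1(S_0,S_0)=\frac{Q^2r^2}4P(\varrho),\qquad P=2\int_{1/2}^1d\lambda\,\big(e^{-\lambda\varrho}-e^{-\varrho}\big)=\frac\varrho4+O(\varrho^2).\tag{33}$$
For this kernel the pole gives a genuine $1/Q^2$ correction.

The logarithm does not. Let $r\to0$ in eq. (30) and change variables to $\mathbf r'=r\mathbf x$.

In the second term, $f=B_0(S_0,S_0)$ is $O(r)$ by eq. (25), so the region $x_1<2$ contributes $o(r^2)$. Outside this region $r^{-2}k_1'$ is bounded by $C/r'^2$ and tends to a multiple of $\cos2\theta/r'^2$, where $\theta$ is the angle between $\mathbf r'$ and $\mathbf e$. The angular integral of this limit vanishes. By dominated convergence the second term is $o(r^2)$.

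In the first term the discs contribute $O(r^4)$. The rest is asymptotic to
$$\frac{Q^2r^2}8\int_0^\infty\frac{d\varrho}\varrho\,e^{-\varrho}P(\varrho)=\frac{Q^2r^2}4\int_{1/2}^1d\lambda\,\ln\frac2{1+\lambda}=\frac{Q^2r^2}8\Big(1-3\ln\frac43\Big).$$
The coefficient of $\ln(1-u)$ in $\tilde F_L$ at $u=1$ is therefore
$$\frac18\Big(1-3\ln\frac43\Big)f_L\,\sigma_\infty\,(aY)^2\,Q^2\,[1+o(1)]\qquad(Q\to\infty).\tag{34}$$
This is nonzero. A leading-twist ambiguity thus survives saturation for the bubble chain as well, although it cannot be seen in a single step of the evolution.

These results do not conflict with the operator product expansion. A term proportional to $r^2$ in the dipole cross section is a contribution to the gluon distribution, so the ambiguity belongs to the twist-two matrix element. This agrees with the factorisation found for the solvable linear model [5,6].

## 6. Summary

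We have summed the running coupling dipole cascade in Borel space at arbitrary rapidity, for two all-order kernels.

For linear evolution the first singularity on the positive axis is at $u=1$, as argued in ref. [3], and its leading form is given by eqs. (20) and (21). The two kernels differ there only through the factor $1+h_1$.

For the BK equation the Borel image is analytic in $\Omega$ and continues across the cut away from the integers. At $u=1$ it has the exact local form (29). The singularity contains a leading-twist part in both the linear and the saturated cascade, with the explicit coefficients (20), (21), (32) and (34).

Our results concern eqs. (1) and (2). They do not include the other next-to-leading corrections, among them the subtraction terms of refs. [7,8]. We have not studied the region $\mathrm{Re}\,u\le-\frac18$, or the growth at large $|u|$ that would decide Borel summability. The step from Borel singularities to power corrections rests on the usual renormalon interpretation.
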